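\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype}
\usepackage[margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\D}{\mathcal D}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\str}{\mathbf}

\title[On EPPA for directed graphs]{On EPPA for directed graphs without large independent sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
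\begin{abstract}
Hubi\v cka, Jahel, Kone\v cn\'y, and Sabok asked for which $k$ there is
$\ell$ such that every finite directed graph with no independent set of
size $k$ has an EPPA-witness with no independent set of size $\ell$. We
show that there is no such $\ell$ for any $k\ge3$. In fact, for all large
$n$ one can delete a matching from a tournament on at most $n$ vertices so
that every EPPA-witness of the result has an independent set of size at
least $2^{\sqrt n/2}$. The proof develops the coprime action argument
which Kone\v cn\'y recently used for hypertournaments.

We also disprove EPPA for double covers of tournaments. This reduces the
classification of homogeneous directed graphs with EPPA to the case of
tournaments.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
A \emph{directed graph} is a set with an irreflexive antisymmetric
relation $\to$. A \emph{partial automorphism} of a finite directed graph
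$\str A$ is an isomorphism between two of its induced subgraphs. A finite
directed graph $\str B$ is an \emph{EPPA-witness} for $\str A$ if $\str A$
is an induced subgraph of $\str B$ and all partial automorphisms of
$\str A$ are restrictions of automorphisms of $\str B$. A class has
\emph{EPPA} (the extension property for partial automorphisms) if it
contains a witness for each of its members.

Witnesses always exist, by Herwig's generalisation~\cite{Her95} of
Hrushovski's theorem on graphs~\cite{Hru92}. It is harder to find them
within a prescribed class. Pawliuk and Soki\'c~\cite{PS17} and Hubi\v cka,
Jahel, Kone\v cn\'y, and Sabok~\cite{HJKS25} studied this problem for
Cherlin's list of homogeneous directed graphs~\cite{Che98}. Their work left
three cases~\cite[Section~1.1]{HJKS25}: tournaments, double covers of
tournaments, and the classes $\D_k$, $k\ge3$, of finite directed graphs
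with no independent set of size $k$. The first is the problem of Herwig
and Lascar~\cite{HL00} (see also~\cite{HPSW19,EG26}), which we do not
address. For $\D_k$, even the following relaxation was open; it is
repeated in the survey~\cite{HK26}.

\begin{question}[{\cite[Question~1.8]{HJKS25}}]\label{q:main}
For which $k\ge2$ is there $\ell$ such that every member of $\D_k$ has an
EPPA-witness in $\D_\ell$?
\end{question}

The closest earlier result that we know of is due to Sullivan and
Winkel~\cite{SW26}, who use a four-vertex member of $\D_3$ as an
obstruction to extending involutions. Their configuration is easily seen to
exclude $\ell=k$ for $k\ge3$ (Observation~\ref{obs:four}). The following
theorem excludes every $\ell$.

\begin{theorem}\label{thm:main}
Let $p$ be an odd prime such that the multiplicative order $d$ of $2$
modulo $p$ is odd. There is a directed graph $\str A_p$ on $2p+1$ vertices,
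whose non-edges form a matching, with two partial automorphisms such that
every finite directed graph $\str B\supseteq\str A_p$ in which both extend
to automorphisms has an independent set of size $2^d$.
\end{theorem}

Every prime $p\equiv7\pmod8$ satisfies the hypothesis, and we obtain:

\begin{corollary}\label{cor:main}
For every sufficiently large $n$ there is $\str A\in\D_3$ on at most $n$
vertices such that every EPPA-witness for $\str A$ has an independent set
of size at least $2^{\sqrt n/2}$. In particular, no $k\ge3$ has the
property in Question~\ref{q:main}.
\end{corollary}

\medskip

The method comes from Kone\v cn\'y's proof that hypertournaments of arity
at least four fail EPPA~\cite[Proposition~5.1]{Kon26}. He lifts a group
$\mathbb Z_2^2$ of partial automorphisms to the stabiliser of a vertex in a
hypothetical witness. There it acts coprimely on a group of odd order, and
this action produces a symmetry which the class forbids. We exchange the
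roles of the primes: a $p$-element fixing a vertex acts on $2$-groups, and
the symmetries produced are swaps of pairs of vertices.

\begin{theorem}\label{thm:group}
Let $p$ and $d$ be as in Theorem~\ref{thm:main}. Let a finite group $G$ act
on a finite set $\Omega$, and let $r\in G$ be a $p$-element fixing
$x\in\Omega$. Suppose that $K\trianglelefteq N$ are subgroups of $G$
normalised by $r$, that $N/K$ is an irreducible $\mathbb F_2\gen r$-module
with more than two elements, and that $Kx\ne Nx$. Then $\Omega$ contains
$2^d$ points any two of which are swapped by an element of $G$.
\end{theorem}

In~\cite{Kon26}, the class itself guarantees coprimality. Here nothing is
known about $K$: its order may be divisible by $p$, and it need not be
solvable. Most of the proof is therefore a reduction to sections on which
$r$ does act coprimely.

\medskip

We also settle the case of double covers (see Section~\ref{sec:covers} for
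definitions). The same short argument applies to even
$3$-hypertournaments, for which EPPA was left open in~\cite{Kon26}.

\begin{theorem}\label{thm:covers}
Neither the class of induced subgraphs of double covers of finite
tournaments nor the class of finite even $3$-hypertournaments has EPPA.
\end{theorem}

\medskip

\paragraph{\textbf{Dependencies.}}
Theorem~\ref{thm:group} uses the Feit--Thompson theorem and one consequence
of the classification of finite simple groups, stated as~\ref{f:out} below.
Theorem~\ref{thm:covers} uses the Gorenstein--Walter theorem.

\section{Preliminaries}\label{sec:prelim}
\subsection{Finite groups}
Except in Section~\ref{sec:generic}, groups are finite and act on the left
on finite sets. An element $g$ \emph{swaps} distinct points $x,y$ if $gx=y$
and $gy=x$. We write $G_x$ for the stabiliser of $x$, and $\Omega/K$ for
the set of $K$-orbits on $\Omega$. A \emph{$p$-element} is an element whose
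order is a power of $p$. A subgroup is \emph{$r$-invariant} if $r$
normalises it.

We denote by $O(G)$ the largest normal subgroup of odd order, and by
$O_2(G)$ the largest normal $2$-subgroup. The subgroup $O^{2'}(G)$
generated by all $2$-elements is the smallest normal subgroup of odd index.
A \emph{component} of $G$ is a perfect subnormal subgroup $L$ with $L/Z(L)$
simple. We will use the following facts.

\begin{enumerate}[label=(F\arabic*),leftmargin=*,itemsep=2pt]
\item\label{f:coprime} (Coprime action~\cite[Chapter~8]{KS04}.) Let an
element $r$ of odd order act on a $2$-group $W$, and let
$W_0\trianglelefteq W$ be $r$-invariant. Then $C_W(r)$ maps onto
$C_{W/W_0}(r)$. In particular, if $r$ centralises $W_0$ and $W/W_0$, then
it centralises $W$. If $W$ is abelian, then $W=[W,r]\times C_W(r)$.
\item\label{f:components} (\cite[Section~6.5]{KS04}.) Distinct components
of a group commute. If $K$ has no components and $O(K)=1$, then
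$C_K(O_2(K))\le O_2(K)$.
\item\label{f:scott} (Scott~\cite{Sco80}.) Let $X$ be a subgroup of a
direct product of non-abelian simple groups which projects onto each
factor. Then there is a unique partition of the set of factors into blocks
such that $X$ is a direct product of full diagonal subgroups, one for each
block. (A full diagonal subgroup projects isomorphically onto each factor
in its block.)
\item\label{f:FT} (Feit--Thompson~\cite{FT63}.) Groups of odd order are
solvable.
\item\label{f:out} If $S$ is a non-abelian simple group, then $\Out(S)$ has
a normal series whose factors are cyclic or isomorphic to $\mathbb Z_2^2$.
(See~\cite[Theorem~2.5.12]{GLS98} for groups of Lie type; otherwise
$|\Out(S)|\le4$.) Hence every chief factor of a quotient of a subgroup of
$\Out(S)$ has prime order or order four.
\end{enumerate}

\subsection{Two lemmas on $p$-elements}
From now until the end of Section~\ref{sec:swaps}, we fix an odd prime $p$
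such that the order $d$ of $2$ modulo $p$ is odd. Note that
$3\le d\le p-1$. The parity of $d$ is used through the following standard
eigenvalue computation; arguments of this kind go back at least to
Higman~\cite{Hig63}.

\begin{lemma}\label{lem:module}
Let $r$ be a $p$-element and let $V$ be an irreducible
$\mathbb F_2\gen r$-module with $|V|>2$. Then $|V|\ge2^d$, and every
$r$-invariant bilinear form on $V$ is zero.
\end{lemma}
\begin{proof}
Over the algebraic closure of $\mathbb F_2$, the element $r$ is
diagonalisable, and its eigenvalues are the powers $\zeta^{2^i}$ of a root
of unity $\zeta\ne1$ of $p$-power order. There are at least $d$ of them. A
nonzero invariant form would give two eigenvalues with product $1$, and so
$2^i\equiv-2^j\pmod p$ for some $i,j$. This is impossible, since the powers
of $2$ form a group of odd order modulo $p$.
\end{proof}

\begin{lemma}\label{lem:diagonal}
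Let $M=S_0\times\cdots\times S_{m-1}$ be a product of $m>1$ non-abelian
simple groups, and let $r$ be a $p$-element with $rS_jr^{-1}=S_{j+1}$ for
$j\in\mathbb Z_m$. For $0\le i<p$, let $L_i$ be the product of all $S_j$
with $j\equiv i\pmod p$. If an $r$-invariant subgroup $X\le M$ projects
onto $L_0$, then either $X=M$ or all projections $X\to L_i$ are injective.
\end{lemma}
\begin{proof}
The number $m$ is a power of $p$, and $X$ projects onto every $S_j$. The
partition given by~\ref{f:scott} is $r$-invariant, so its blocks are the
cosets of a subgroup $\Lambda\le\mathbb Z_m$. Since $X$ projects onto
$L_0$, we have $\Lambda\cap p\mathbb Z_m=0$. Thus either $\Lambda=0$ and
$X=M$, or $m=p$ and there is a single block.
\end{proof}

\section{Forcing swaps in permutation groups}\label{sec:swaps}
This section contains the proof of Theorem~\ref{thm:group}. For the
induction, we need to allow more general sections $N/K$ than those in its
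statement.

\begin{definition}\label{def:active}
An $r$-invariant group $N$ is \emph{$r$-tight} if it has even order and all
its proper $r$-invariant normal subgroups have odd order. It is
\emph{$r$-active} if, in addition, $N/O(N)$ is not simple.
\end{definition}

Equivalently, $N$ is $r$-tight if it is nontrivial, it is generated by
$2$-elements, and $N/O(N)$ has no proper nontrivial $r$-invariant normal
subgroup. So if $r$ is a $p$-element and $N$ is $r$-active, then $N/O(N)$
is either a module as in Lemma~\ref{lem:module} or a group as in
Lemma~\ref{lem:diagonal}. In both cases, $r$ acts on it nontrivially.

Two closure properties follow from this description. A quotient of an
$r$-active group by a proper $r$-invariant normal subgroup is $r$-active.
Conversely, if the quotient of an $r$-invariant group $N$ by an
$r$-invariant normal subgroup of odd order is $r$-active, then so is
$O^{2'}(N)$.

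\begin{definition}\label{def:seed}
A transitive action of $G$ on a set $\Omega$ with $|\Omega|>1$ is a
\emph{seed} if $G=N\gen r$, where $r$ is a $p$-element fixing a point $x$
and $N$ is an $r$-active normal subgroup. We call $(N,r,x)$ a \emph{frame}
of the seed.

A \emph{minor} of an action of $G$ on $\Omega$ is the action of $D/K$ on
$Dy/K$, for some $K\trianglelefteq D\le G$ and $y\in\Omega$. An action is
\emph{rich} if one of its minors is a seed. A seed is \emph{critical} if
none of its minors is a seed with a smaller group.
\end{definition}

The subgroup $N$ in a frame is transitive, and a minor of a minor is again
a minor. We will usually find seeds as follows.

\begin{observation}\label{obs:seed}
Let $r$ be a $p$-element fixing a point $y$, and let $K\trianglelefteq N$
be $r$-invariant subgroups such that $N/K$ is $r$-active and $Ky\ne Ny$.
Then the action of $N\gen r/K$ on $Ny/K$ is a seed. \qed
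\end{observation}

In particular, the action in Theorem~\ref{thm:group} is rich. We first find
the required points in a critical seed, and then lift them.

\subsection{Critical seeds}
The following lemma supplies active subgroups of direct products.

\begin{lemma}\label{lem:product}
Let $Y=Y_0\times\cdots\times Y_{p-1}$, and let $r$ be a $p$-element with
$rY_ir^{-1}=Y_{i+1}$ for $i\in\mathbb Z_p$. Suppose that $Y_0$ is
$r^p$-tight, and let $u\in Y_0$ be a $2$-element. Then
$c=u^{-1}\cdot rur^{-1}$ lies in the subgroup generated by the $r$-active
subgroups of $Y$.
\end{lemma}
\begin{proof}
Put $\bar Y=Y/O(Y)=\prod_iY_i/O(Y_i)$. If $\bar Y$ is non-abelian, then it
is a product of at least $p$ simple groups permuted transitively by
$\gen r$. As $Y$ is generated by $2$-elements, it is itself $r$-active.

Otherwise $\bar Y$ is an elementary abelian $2$-group. By Maschke's
theorem, $[\bar Y,r]$ is a direct sum of irreducible modules $V$ with
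$|V|>2$. For each of them, the $2$-elements of the preimage of $V$ generate
an $r$-active normal subgroup of $Y$ which maps onto $V$. The product $Y^*$
of these subgroups is normal and has odd index in the preimage of
$[\bar Y,r]$. The element $c$ lies in this preimage, and it is a product of
two commuting $2$-elements. Hence $c\in Y^*$.
\end{proof}

\begin{proposition}\label{prop:critical}
Suppose that the action of $G$ on $\Omega$ is a critical seed. Then there
are a frame $(N,r,x)$ and an elementary abelian $2$-subgroup $E\le N$ with
$|E|\ge2^d$ such that
\begin{enumerate}[label=(\roman*),nosep]
\item\label{c:free} $E_x=1$;
\item\label{c:generate} $G=\gen{r,v}$ for every $1\ne v\in E$;
\item\label{c:split} whenever $\widetilde G\to G$ is a surjective
homomorphism whose kernel is a central $2$-subgroup, some subgroup of
$\widetilde G$ maps isomorphically onto $E$.
\end{enumerate}
\end{proposition}
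\begin{proof}
Start with any frame $(N,r,x)$, and put $O=O(N)$ and $M=N/O$. Then $M$ is a
minimal normal subgroup of $G/O$. Every nontrivial normal subgroup $W$ of
$G$ is transitive, since otherwise the action of $G/W$ on $\Omega/W$ would
be a smaller seed. In particular, $G$ acts faithfully.

If $O\ne1$, then~\ref{c:free} can be arranged for any elementary abelian
$2$-subgroup $E$. Indeed, by~\ref{f:FT}, $O$ contains a nontrivial
elementary abelian normal subgroup $U$ of $G$, which must act regularly. As
$|\Omega|=|U|$ is odd, $E$ has a fixed point, so its action on $\Omega$ is
isomorphic to its action on $U$ by conjugation. The latter is faithful and
diagonalisable, and the sum of the vectors of a common eigenbasis has
trivial stabiliser. We can move $x$ to the corresponding point by
conjugating $r$ with an element of $U$. This does not change $r$ modulo
$O$.

It is therefore enough to check~\ref{c:free} when $O=1$. We will now
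construct $E$ so that~\ref{c:free} holds and
\begin{equation}\label{eq:generate}
 \text{the $\gen r$-conjugates of each $1\ne v\in E$ generate $N$ modulo $O$.}
\end{equation}
If $M$ is abelian, let $E\cong M$ be a Sylow $2$-subgroup of $N$. Then
$|E|\ge2^d$ by Lemma~\ref{lem:module}, and~\eqref{eq:generate} holds by
irreducibility. If $O=1$, then $E=N$ is abelian and transitive, and hence
regular.

Suppose that $M$ is non-abelian, and write
$M=L_0\times\cdots\times L_{p-1}$ as in Lemma~\ref{lem:diagonal}. For an
$r^p$-invariant subgroup $Y_0$ with $1<Y_0<L_0$, we write
$Y_i=r^iY_0r^{-i}$ and $Y=\prod_iY_i$. Note that $Y\gen r$ is a proper
subgroup of $G/O$, because it normalises $Y$. We will find an involution
$t\in L_0$ whose $\gen{r^p}$-conjugates generate $L_0$.

\smallskip
\emph{Case 1: $O\ne1$.} Here any involution will do. Otherwise $L_0$ has a
proper $r^p$-invariant subgroup of even order, and a minimal such subgroup
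$Y_0$ is $r^p$-tight. By Lemma~\ref{lem:product}, $Y$ has an $r$-active
subgroup $N_1/O$. The group $N_1$ is transitive, since it contains $O$.
Hence its nontrivial normal subgroup $N_2=O^{2'}(N_1)$ does not fix $x$. As
$N_2$ is $r$-active, the action of $N_2\gen r$ on $N_2x$ is a smaller seed,
a contradiction.

\smallskip
\emph{Case 2: $O=1$.} If $N_x$ does not project onto $L_0$, let $X_i$ be
its projection to $L_i$. If it does, then all projections $N_x\to L_i$ are
injective by Lemma~\ref{lem:diagonal}, and we put $X_i=1$. In both
situations $X_i<L_i$ and $rX_ir^{-1}=X_{i+1}$, and
\begin{equation}\label{eq:allornone}
 \text{if $(g_0,\ldots,g_{p-1})\in N_x$, then $g_i\in X_i$ holds for all $i$ or for no $i$.}
\end{equation}
The group $L_0$ is generated by involutions, so there is an involution
$t\in L_0\setminus X_0$. Suppose that its $\gen{r^p}$-conjugates generate a
proper subgroup of $L_0$. Inside this subgroup, choose a minimal
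$r^p$-invariant subgroup $Y_0$ which contains a $2$-element $u\notin X_0$.
Let $K_0$ be the largest normal subgroup of $Y_0$ contained in $X_0$; it is
$r^p$-invariant. By minimality, every proper $r^p$-invariant normal
subgroup $W$ of $Y_0$ satisfies $O^{2'}(W)\le X_0$, and thus
$O^{2'}(W)\le K_0$. Hence $Y_0/K_0$ is $r^p$-tight.

Put $K=\prod_ir^iK_0r^{-i}$. By criticality and Observation~\ref{obs:seed},
every $r$-active subgroup of $Y/K$ fixes the point $Kx$ of $Yx/K$. By
Lemma~\ref{lem:product}, so does $c=u^{-1}\cdot rur^{-1}$. Thus $kc\in N_x$
for some $k\in K$. The coordinate of $kc$ in $L_2$ lies in $X_2$, while its
coordinate in $L_0$ lies outside $X_0$. This
contradicts~\eqref{eq:allornone}.

\smallskip
In either case, put $t_i=r^itr^{-i}\in L_i$ for $0\le i<p$. The products of
an even number of the $t_i$ form an elementary abelian subgroup of $M$ of
order $2^{p-1}\ge2^d$. Let $E$ be a Sylow $2$-subgroup of its preimage in
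$N$, and let $1\ne v\in E$. As $p$ is odd, the image of $v$ in $M$ has a
trivial coordinate as well as a coordinate equal to some $t_i$. The
$\gen r$-conjugates of this image thus generate a subgroup which projects
onto $L_0$ and has a non-injective projection. So
Lemma~\ref{lem:diagonal} gives~\eqref{eq:generate}. If $O=1$, then
$v\notin N_x$ by~\eqref{eq:allornone}. This completes the construction of
$E$.

\medskip

To prove~\ref{c:generate}, let $N_v$ be generated by the
$\gen r$-conjugates of $v$. It is generated by involutions, and
$N_v/(N_v\cap O)\cong M$ by~\eqref{eq:generate}, so it is $r$-active. It
does not fix $x$. Hence the action of $\gen{r,v}=N_v\gen r$ on $N_vx$ is a
seed, and $\gen{r,v}=G$ by criticality.

It remains to prove~\ref{c:split}. Let $Z$ be the kernel, let
$\widetilde E$ be the preimage of $E$, and let $\tilde r$ be a $p$-element
lifting $r$. By the Schur--Zassenhaus theorem, the preimage of $O$ is
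$Z\times\widetilde O$, with $\widetilde O$ normal in $\widetilde G$ and of
odd order. The $2$-group $\widetilde E$ embeds into
$\widetilde G/\widetilde O$, so we may factor out $\widetilde O$ and assume
that $O=1$.

If $M$ is abelian, then $E=M$, and commutators of lifts define an
$r$-invariant bilinear map from $E\times E$ to $\{z\in Z:z^2=1\}$. This map
is trivial by Lemma~\ref{lem:module}, so $\widetilde E$ is abelian. Since
$C_E(r)=1$, we get $\widetilde E=[\widetilde E,\tilde r]\times Z$
from~\ref{f:coprime}, and the first factor is the required subgroup.

If $M$ is non-abelian, then for $i\ne j$ commutators of lifts define a map
$L_i\times L_j\to Z$ which is a homomorphism in each variable. It is
trivial, as $L_i$ is perfect. Choose a lift $\tilde t$ of $t$ and put
$\tilde t_i=\tilde r^i\tilde t\tilde r^{-i}$ for $0\le i<p$. These elements
commute and have the same square $\tilde t^2\in Z$. Hence the elements
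$\tilde t_0^{-1}\tilde t_i$, $1\le i<p$, are commuting involutions which
map onto a basis of $E$.
\end{proof}

\subsection{Lifting}
Points swapped in a quotient action need not have swapped preimages. We now
show that, in a minimal rich action, the orbit $Ex$ found above does lift
together with its swaps.

\begin{proposition}\label{prop:lift}
Let $G$ act transitively on $\Omega$, and suppose that no proper subgroup
of $G$ acts richly on $\Omega$. Let $K\trianglelefteq G$ be such that the
action of $\bar G=G/K$ on $\Omega/K$ is a critical seed, and let
$(\bar N,\bar r,\bar x)$ and $E\le\bar G$ be as in
Proposition~\ref{prop:critical}. Let $P$ be a Sylow $2$-subgroup of the
preimage of $E$ in $G$. Then there are a point $z$ in the $K$-orbit
$\bar x$ and, for each $v\in E$, a lift $g_v\in P$ of $v$, such that any
two of the points $g_vz$ are swapped by an element of $P$.
\end{proposition}

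The points $g_vz$ are distinct, since they lie in the distinct $K$-orbits
$v\bar x$.

\begin{proof}
Let $v\in E$ and let $y$ be a point in the $K$-orbit $v\bar x$. As $G_y$
maps onto $\bar G_{v\bar x}$, there is a $p$-element $r_y\in G_y$ with
image $v\bar rv^{-1}$. It has the following properties.
\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item\label{l:supplement} If $r_y\in D\le G$ and $DK=G$, then $D=G$.
\item\label{l:generate} If the image of $s\in G$ lies in
$E\setminus\{1\}$, then $G=\gen{r_y,s}$.
\item\label{l:closure} The conjugates of $r_y$ generate $G$.
\end{enumerate}
Indeed, in~\ref{l:supplement} the action of $D/(D\cap K)\cong\bar G$ on
$Dy/(D\cap K)$ is a seed, so $D$ acts richly. Property~\ref{l:generate}
follows from~\ref{l:supplement} and
Proposition~\ref{prop:critical}\ref{c:generate}, since $E$ is abelian.
For~\ref{l:closure}, let $\bar R$ be the normal closure of $\bar r$ in
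$\bar G$. The element $\bar r$ centralises $\bar N/(\bar N\cap\bar R)$ but
not $\bar N/O(\bar N)$. So $\bar N\cap\bar R$ has even order and equals
$\bar N$. Hence $\bar R=\bar G$, and~\ref{l:supplement} applies.

We proceed by induction on $|K|$. If $K$ is a central $2$-subgroup of $G$
(in particular, if $K=1$), then $P$ is the full preimage of $E$. By
Proposition~\ref{prop:critical}\ref{c:split}, we can choose the $g_v$ to
form an elementary abelian group. Then $g_vg_w$ swaps $g_vz$ and $g_wz$,
for any $z\in\bar x$ and $v\ne w$.

Otherwise, we claim that $K$ contains a nontrivial normal subgroup $W$ of
$G$ of one of the following types:
\begin{enumerate}[label=(\Alph*),itemsep=1pt]
\item\label{w:odd} $W$ has odd order;
\item\label{w:two} $W$ is a $2$-group with $[W,G]=W$;
\item\label{w:comp} $W$ is the product of a $G$-conjugacy class $I$ of
components of $K$.
\end{enumerate}
We may assume that $O(K)=1$ and that $K$ has no components. If $Z=O_2(K)$
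were central in $G$, then $K=Z$ by~\ref{f:components}, which is the case
already treated. So $W=[Z,G]$ is nontrivial. By~\ref{f:coprime}, every
element of odd order in $G$ centralises $Z/[W,G]$. By~\ref{l:closure}, so
does $G$, and hence $W=[W,G]$.

Apply the induction hypothesis to the action of $G/W$ on $\Omega/W$. We get
a point $z\in\bar x$ and lifts $g_v\in P$ such that any two of the orbits
$Wg_vz$ are swapped by an element of $P$. This remains true if we move $z$
within $Wz$.

The group $Q=P\cap W$ is a Sylow $2$-subgroup of $W$. Thus the stabiliser
$P_1$ of the set $Wz$ in $P$ is a Sylow $2$-subgroup of $P_1W$. By Sylow's
theorem, we can move $z$ within $Wz$ so that $P_z$ is a Sylow $2$-subgroup
of $(P_1W)_z$. The latter group maps onto the $2$-group $P_1W/W$, and hence
so does $P_z$. It follows that $P_1=QP_z$, so $Pz\cap Wz=Qz$. Translating
by elements of $P$, we get
\begin{equation}\label{eq:fibre}
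 Pz\cap Wy=Qy\qquad\text{for every }y\in Pz.
\end{equation}

Fix two distinct points $y=g_vz$ and $y'=g_wz$, and let $s\in P$ swap $Wy$
and $Wy'$. The image of $s$ lies in $E\setminus\{1\}$. Let $H$ and $H'$ be
the kernels of the actions of $W$ on $Wy$ and on $Wy'$, respectively. They
are normal in $W$, and conjugation by $s$ interchanges them. It is enough
to prove that
\begin{equation}\label{eq:independent}
 Q=(Q\cap H)(Q\cap H').
\end{equation}
Indeed, by~\eqref{eq:fibre} we have $sy'=qy$ and $sy=q'y'$ for some
$q,q'\in Q$. By~\eqref{eq:independent}, we may take $q\in H'$ and
$q'\in H$. Then $(qq')^{-1}s\in P$ swaps $y$ and $y'$.

Put $r=r_y$, and note that the proper subgroup $K\gen r$ of $G$ does not
act richly. If $W$ has type~\ref{w:odd}, then $Q=1$ and there is nothing to
prove.

\smallskip
\emph{Type~\ref{w:two}.} Choose a maximal chain
$1=W_0<W_1<\cdots<W_m=W$ of $r$-invariant normal subgroups of $W$. Its
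factors are irreducible $\mathbb F_2\gen r$-modules. If $|W_{i+1}/W_i|>2$,
then this factor is $r$-active, so $W_{i+1}y=W_iy$ by
Observation~\ref{obs:seed}. If $|W_{i+1}/W_i|=2$, then
$W_{i+1}\le C_W(r)W_i$ by~\ref{f:coprime}. By induction on $i$, we get
$Wy=C_W(r)y$. Hence $r$ fixes $Wy$ pointwise, and so $[W,r]\le H$.

Consequently, $HH'$ is normalised by both $r$ and $s$.
By~\ref{l:generate}, it is normal in $G$. The element $r$ centralises
$W/HH'$, and by~\ref{l:closure} so does $G$. Thus $W=[W,G]\le HH'$. Since
$Q=W$, this is~\eqref{eq:independent}.

\smallskip
\emph{Type~\ref{w:comp}.} We first show that $r$ normalises every $L\in I$
with $L\not\le H$. Suppose that it does not, and let $N$ be the product of
the $\gen r$-conjugates of $L$. Then $N/Z(N)$ is $r$-active, so $Ny=Z(N)y$
by Observation~\ref{obs:seed}. Hence $N=Z(N)N_y$ and $N=[N,N]\le N_y$. As
$N$ is normal in $W$, this gives $L\le N\le H$, a contradiction.

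Let $J$ be the set of those members of $I$ which lie in neither $H$ nor
$H'$. It is fixed pointwise by $r$ and setwise by $s$. By~\ref{l:generate},
it is $G$-invariant, so $J=\varnothing$ or $J=I$. The group $Q$ is the
product of the groups $Q\cap L$ with $L\in I$, so $J=\varnothing$
implies~\eqref{eq:independent}.

Suppose that $J=I$. Then $G$ acts trivially on $I$ by~\ref{l:closure}, so
$|I|=1$ and $S=W/Z(W)$ is simple. Let $C$ be the kernel of the action of
$G$ on $S$ by conjugation. Then $G/CW$ embeds into $\Out(S)$, and $G/CK$ is
a quotient of $G/CW$. If $\bar N$ had a nontrivial image in $G/CK$, then
$\bar N/O(\bar N)$ would be a chief factor of $G/CK$. This factor is either
non-abelian or a $2$-group of order at least $2^d\ge8$, contrary
to~\ref{f:out}. Hence $\bar N\le CK/K$, and $G=C\gen r$
by~\ref{l:supplement}. This is impossible, since $G/C$ contains a copy of
$S$.
\end{proof}

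\begin{proof}[Proof of Theorem~\ref{thm:group}]
The action is rich by Observation~\ref{obs:seed}. Replace $G$ by a minimal
subgroup which acts richly on $\Omega$. Among the minors of this action
which are seeds, choose one with the smallest group. It is critical, and by
the minimality of $G$ it is the action of $G/K_1$ on $Gy/K_1$ for some
$K_1\trianglelefteq G$ and $y\in\Omega$. Proposition~\ref{prop:lift},
applied to the orbit $Gy$, gives at least $2^d$ pairwise swapped points.
\end{proof}

\section{Omitting independent sets}\label{sec:independent}
Two vertices swapped by an automorphism of a directed graph cannot be
adjacent. To prove Theorem~\ref{thm:main}, we therefore only need partial
automorphisms which force the hypotheses of Theorem~\ref{thm:group}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $S=\mathbb Z_p\times\mathbb Z_2$. Let $\str A_p$ have vertex set
$S\cup\{x\}$, where $x\notin S$, and edges
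\[
 \begin{aligned}
 &(i,\varepsilon)\to(j,\eta)
   &&\text{whenever }j-i\in\{1,\ldots,(p-1)/2\},\\
 &(i,0)\to x\to(i,1)
   &&\text{for every }i\in\mathbb Z_p.
 \end{aligned}
\]
The non-edges are the $p$ disjoint pairs $\{(i,0),(i,1)\}$. Let $\rho$ be
the automorphism of $\str A_p$ which fixes $x$ and sends $(i,\varepsilon)$
to $(i+1,\varepsilon)$. Let $\tau$ be the partial automorphism with domain
$S$ which swaps $(0,0)$ and $(0,1)$ and fixes the rest of $S$.

Suppose that $\rho$ and $\tau$ extend to automorphisms $r$ and $h$ of a
finite directed graph $\str B$. As $\rho$ has order $p$, we may replace $r$
by a power which still extends $\rho$ and is a $p$-element. The group
$G=\gen{r,h}$ preserves $S$, and restriction to $S$ is a surjective
homomorphism
\[
 \pi\colon G\longrightarrow\mathbb Z_2^p\rtimes\mathbb Z_p.
\]
Here $v\in\mathbb Z_2^p$ acts by
$(i,\varepsilon)\mapsto(i,\varepsilon+v_i)$. Since $r$ acts nontrivially on
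$\mathbb Z_2^p$, Maschke's theorem gives an irreducible submodule $V$ with
$|V|>2$. Put $N=\pi^{-1}[V]$ and $K=\ker\pi$.

Every vertex of $Kx$ has the same out-neighbours in $S$ as $x$, namely
$\mathbb Z_p\times\{1\}$. If $\pi(g)=v\in V\setminus\{0\}$, then the
out-neighbours of $gx$ in $S$ form the different set
$\{(i,1+v_i):i\in\mathbb Z_p\}$. Hence $Kx\ne Nx$. By
Theorem~\ref{thm:group}, $\str B$ has $2^d$ vertices any two of which are
swapped by an automorphism. They form an independent set.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
If $p\equiv7\pmod8$, then $2$ is a square modulo $p$, so its order divides
the odd number $(p-1)/2$. Consider all such primes with $2p+1\le n$, and
let $D$ be the largest of the corresponding orders. By the prime number
theorem for arithmetic progressions, the product of these primes is
$e^{(1/8+o(1))n}$. This product divides
\[
 \prod_{j=1}^D(2^j-1)<2^{D(D+1)/2}.
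\]
Hence $D^2\ge\bigl(\frac1{4\ln2}+o(1)\bigr)n$, and so $D\ge\sqrt n/2$ for
large $n$. Now apply Theorem~\ref{thm:main}, noting that
$\str A_p\in\D_3\subseteq\D_k$ for all $k\ge3$.
\end{proof}

\subsection{A single partial automorphism}\label{sec:generic}
Fix $k\ge3$. Let $\str F_k\in\D_k$ consist of vertices $a,b,c,x$ with edges
$c\to a$, $c\to b$ and $a\to x\to b$, together with $k-3$ isolated
vertices. Let $f$ be the partial automorphism which swaps $a$ and $b$, is
undefined at $x$, and fixes everything else. For $k=3$ and $g$ an
involution, the following argument is that of Sullivan and
Winkel~\cite{SW26}.

\begin{observation}\label{obs:four}
Let $\str B\supseteq\str F_k$ be a possibly infinite directed graph with no
independent set of size $k$. If $g\in\Aut(\str B)$ extends $f$, then the
$g$-orbit of $x$ is infinite. In particular, $\D_k$ does not have EPPA.
\end{observation}
\begin{proof}
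Suppose that the orbit has finite length $m$. As $g^m$ fixes $x$, it cannot
swap $a$ and $b$, so $m$ is even. Then $g^{m/2}$ swaps $x$ with another
vertex $x'$. The vertices $x,x',c$ and the $k-3$ isolated vertices of
$\str F_k$ form an independent set, a contradiction.
\end{proof}

Let $\str M_k$ be the Fra\"iss\'e limit of $\D_k$, and equip
$\Aut(\str M_k)$ with the topology of pointwise convergence. The generic
$\omega$-partite and semigeneric tournaments have ample
generics~\cite{HJKS25}. In contrast, $\str M_k$ does not even have a
generic automorphism. The proof exhibits a failure of weak amalgamation in
the sense of Kechris and Rosendal~\cite{KR07}.

\begin{proposition}\label{prop:generic}
For $k\ge3$, every conjugacy class of $\Aut(\str M_k)$ is meagre.
\end{proposition}
\begin{proof}
For an automorphism $h$ and a vertex $v$, put
$\sigma(h,v)=\{n\ge1:v\to h^nv\}$. Only countably many such sets occur as
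$h$ ranges over a conjugacy class. For a finite partial automorphism $q$,
let $[q]$ be the open set of automorphisms extending $q$.

Given $q_0$, choose a copy of $\str F_k$ in $\str M_k$ whose vertices all
receive edges from every vertex in the domain and range of $q_0$. Then
$q_1=q_0\cup f$ is a partial automorphism. We will show that the continuous
map $h\mapsto\sigma(h,x)$ is not constant on $[q]$ for any finite partial
automorphism $q\supseteq q_1$. Its fibres are then nowhere dense in
$[q_1]$, so every conjugacy class is meagre in $[q_1]$. As $q_0$ is
arbitrary, the proposition follows.

Let $\str C$ be a finite induced subgraph containing $x$ and the domain and
range of $q$. Glue copies $C\times\{i\}$, $i\in\mathbb Z$, of $\str C$ by
identifying $(q(u),i)$ with $(u,i+1)$ whenever $q(u)$ is defined, and
identify $C$ with $C\times\{0\}$. The indices of the copies containing a
given vertex form an interval. Join every two vertices with disjoint
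intervals by an edge. Direct all these edges forwards to obtain $\str X^+$,
or all backwards to obtain $\str X^-$.

In both graphs, the shift $h\colon(u,i)\mapsto(u,i+1)$ is an automorphism
extending $q$. The intervals of the vertices of a finite independent set
meet pairwise, so the set lies in one copy of $\str C$ and has size less
than $k$. By Observation~\ref{obs:four}, $x$ lies on no cycle of $q$, so
its interval is finite. Hence, for large $n$, we have $x\to h^nx$ in
$\str X^+$ and $h^nx\to x$ in $\str X^-$. Embed the union of the copies
$0,\ldots,n$ of either graph into $\str M_k$ over $\str C$. By homogeneity,
the two restricted shifts extend to elements of $[q]$, and these have
different values of $\sigma(\cdot,x)$.
\end{proof}

\section{Double covers of tournaments}\label{sec:covers}
Let $\str T$ be a nonempty finite tournament with vertex set $T$. For
distinct $u,v\in T$, put $\phi(u,v)=0$ if $u\to v$, and $\phi(u,v)=1$
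otherwise. The \emph{double cover} $\widehat{\str T}$ has vertex set
$T\times\mathbb Z_2$, and
\[
 (u,\varepsilon)\to(v,\eta)
 \quad\Longleftrightarrow\quad
 u\ne v\ \text{ and }\ \phi(u,v)=\varepsilon+\eta.
\]
Its non-edges are the \emph{fibres} $\{u\}\times\mathbb Z_2$, and any two
fibres induce a directed $4$-cycle. The map
$z\colon(u,\varepsilon)\mapsto(u,\varepsilon+1)$ is a central element of
$\Aut(\widehat{\str T})$. The group
$\Gamma(\str T)=\Aut(\widehat{\str T})/\gen z$ acts on the set of fibres,
which we identify with $T$.

\begin{proposition}\label{prop:covers}
Let $U\subseteq T$ be a set any two of whose points are swapped by an
element of $\Gamma(\str T)$, and let $R$ be the permutation group induced
on $U$ by its setwise stabiliser in $\Gamma(\str T)$. Then the Sylow
$3$-subgroups of $R$ are metabelian.
\end{proposition}
\begin{proof}
We first recall an argument of Babai and Cameron~\cite{BC00}. The
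out-neighbours of a vertex of $\widehat{\str T}$ form a tournament meeting
all other fibres. The stabiliser of the vertex acts faithfully on this
tournament, and so it has odd order. Hence point stabilisers in
$\Gamma=\Gamma(\str T)$ have odd order too. Moreover, an involution of
$\widehat{\str T}$ must swap every vertex with its non-neighbour, so it
equals $z$. The Sylow $2$-subgroups of $\Aut(\widehat{\str T})$ are
therefore cyclic or generalised quaternion, and those of $\Gamma$ are
cyclic or dihedral (possibly $\mathbb Z_2^2$).

Put $O=O(\Gamma)$. By Burnside's transfer theorem in the cyclic case, and
by the Gorenstein--Walter theorem~\cite{GW65} in the dihedral case,
$\Gamma/O$ is a $2$-group, the alternating group $\mathrm A_7$, or a
subgroup of $\mathrm{P\Gamma L}_2(q)$ with $q$ odd. All of these have
metabelian Sylow $3$-subgroups. In the last case, this holds because
$\mathrm{PGL}_2(q)$ has abelian Sylow $3$-subgroups and
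$\mathrm{P\Gamma L}_2(q)/\mathrm{PGL}_2(q)$ is cyclic.

Suppose that two points of $U$ lie in the same $O$-orbit. They are swapped
by some $2$-element of $\Gamma$. This element preserves the orbit, which
has odd size, and so it fixes a point. This is impossible, as point
stabilisers have odd order. Thus every element of $O$ which preserves $U$
fixes $U$ pointwise. It follows that $R$ is a quotient of a subgroup of
$\Gamma/O$, which proves the proposition.
\end{proof}

The finite \emph{even $3$-hypertournaments} are the structures
$(T,\delta\phi)$, where $\phi$ comes from a tournament as above and
$(\delta\phi)(u,v,w)=\phi(u,v)+\phi(u,w)+\phi(v,w)$. We have
$\delta\phi=\delta\psi$ if and only if there is $s\colon T\to\mathbb Z_2$
with $\psi(u,v)=\phi(u,v)+s(u)+s(v)$ for all $u\ne v$;
see~\cite[Lemma~4.1]{Kon26}. Hence every automorphism $g$ of
$(T,\delta\phi)$ lifts to an automorphism
$(u,\varepsilon)\mapsto(gu,\varepsilon+s(u))$ of $\widehat{\str T}$, and so
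it is induced by an element of $\Gamma(\str T)$.

\begin{proof}[Proof of Theorem~\ref{thm:covers}]
Let $\str U$ be the tournament on $U=\mathbb Z_3^3$ in which $u\to v$ if
$v_i=u_i+1$ at the first coordinate $i$ where they differ. The group
$\Aut(\str U)$ contains $\mathbb Z_3\wr\mathbb Z_3\wr\mathbb Z_3$, which is
a $3$-group of derived length three.

Suppose that an induced subgraph $\str B$ of a double cover is an
EPPA-witness for $\widehat{\str U}$. The vertices having a non-neighbour in
$\str B$ form an invariant set containing $\widehat{\str U}$, and they
induce a double cover. We may thus assume that $\str B=\widehat{\str T}$,
and regard $U$ as a set of fibres of $\widehat{\str T}$. The rotation of
the $4$-cycle on two fibres of $\widehat{\str U}$ is a partial
automorphism, so any two points of $U$ are swapped in $\Gamma(\str T)$.
Every automorphism of $\str U$ acts on $\widehat{\str U}$ and extends to
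$\str B$. Hence $\Aut(\str U)\le R$, contradicting
Proposition~\ref{prop:covers}.

Similarly, suppose that $(T,\delta\phi)$ is an EPPA-witness for the even
$3$-hypertournament given by $\str U$. The automorphisms of $\str U$ and
the maps $\{u\mapsto v,\ v\mapsto u\}$ are partial automorphisms of this
hypertournament. They therefore extend to elements of $\Gamma(\str T)$,
and we get the same contradiction.
\end{proof}

\section{Concluding remarks and open questions}\label{sec:conclusion}
\subsection{The choice of the prime}
Theorem~\ref{thm:group} is false without a restriction on $p$. Take $p=3$,
so that $d=2$, and let $\mathrm{SL}_2(3)=Q_8\rtimes\gen r$ act on the eight
cosets of $\gen r$. All other hypotheses hold with $N=Q_8$ and $K=Z(Q_8)$.
However, point stabilisers have odd order and there is only one involution,
so each point is swapped with exactly one other point. Here the commutator
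map of $Q_8$ is an invariant form of the kind excluded by
Lemma~\ref{lem:module}.

\subsection{The rate of growth}
Following~\cite[Observation~7.1]{HJKS25}, let $\ell(k,n)$ be the least
$\ell$ such that every member of $\D_k$ on at most $n$ vertices has an
EPPA-witness in $\D_\ell$. Corollary~\ref{cor:main} gives
$\ell(k,n)>2^{\sqrt n/2}$ for $k\ge3$ and large $n$. The square root comes
only from our estimate of $d$. If $d=(p-1)/2$, as happens for
$p=7,23,47$, then Theorem~\ref{thm:main} gives $\ell(3,n)>2^{(n-3)/4}$ for
$n=2p+1$. Whether there are infinitely many such primes is a question of
the same kind as Artin's conjecture on primitive roots.

\begin{question}
Is there $c>0$ such that $\ell(3,n)\ge2^{cn}$ for all large $n$?
\end{question}

Finally, the classification of finite simple groups enters only in the last
paragraph of the proof of Proposition~\ref{prop:lift}.

\begin{question}
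Can Theorem~\ref{thm:main} be proved without the classification?
\end{question}

\end{document}
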